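\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\eps}{\varepsilon}

\title{Transport in Transitory Systems by a Minimax Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The action-flux formulas for transitory systems give the transport between coherent structures once all heteroclinic orbits have been found and assembled into lobes. We first extend the planar formula to arbitrary intersections, possibly nontransverse and infinite in number. For a class of accelerated potential wells that includes the pendulum, we then remove the need to find any orbit. The area that stays trapped is at most the mountain-pass depth of the action for every monotone transition, and it equals this depth whenever the acceleration is unimodal. No smallness, slowness or time symmetry is assumed. It follows that the least area lost in a monotone transition of duration $\tau$ is asymptotic to an explicit multiple of $\tau^{-1}\log\tau$. As examples we prove two properties that Mosovsky and Meiss observed numerically: their resonant accelerator has at most two heteroclinic orbits, while the number in their rotating double gyre is unbounded, growing at least like $\tau/\log\tau$.
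\end{abstract}

\section{Transitory Wells}\label{sec:intro}

Transport in Hamiltonian systems is closely tied to the action. MacKay, Meiss and Percival showed that the area of a lobe between stable and unstable manifolds is the action difference of the orbits at its corners \cite{MMP84}; see \cite{Meiss15} for a review. Mosovsky and Meiss carried this result over to \emph{transitory} systems, which are autonomous outside an interval $[0,\tau]$ \cite{MM11}. If $T$ is the flow map from time $0$ to time $\tau$, their formula measures how much of a coherent structure of the past is sent by $T$ into one of the future.

Later work has raised the dimension. There are action-flux formulas for $n$-dimensional Liouville flows \cite{MM12} and for finite-time transport between general regions \cite{MSM13}, parallel to those for volume-preserving maps \cite{LM09}. Transport through a prescribed surface has also been expressed by Lagrangian crossing counts \cite{Karrasch16,HK18}. The action-flux formulas share a limitation: they take the complete intersection set as input. They do not say how large it is, and in applications it is found numerically, one transition at a time. Thus the statements in \cite{MM11} that the resonant accelerator has no secondary heteroclinic bifurcations, and that the rotating double gyre acquires arbitrarily many heteroclinic orbits, rest on computation. Adiabatic theory gives limited help. For the accelerator, the formula of Kaper and Wiggins \cite{KW91} predicts that the loss tends to zero, but gives no rate.

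Some information can be had from fewer orbits. Chen, Lu and Xu recently bounded a flux in twist maps from below by the actions of two periodic orbits \cite{CLX26}. The closest precedent for our approach is the identification in \cite{MMP84} of the flux through a cantorus with Mather's minimax value $\Delta W$ \cite{Mather86}. That identification holds when the turnstile is formed by one pair of orbits, and further orbits can spoil it \cite{MacKay21}. To obtain a minimax formula for transitory flux we must therefore control all of the heteroclinic orbits.

We do this for a particle in a periodic potential $-W$ whose velocity is raised monotonically from $0$ to $\omega$. In the frame of the potential, the acceleration appears as a force $-f(t)$.

\begin{definition}[Transitory Well]\label{def:well}
A \emph{transitory well} is a system
\begin{equation}\label{eq:ode}
 \dot u=p,\qquad \dot p=W'(u)-f(t),
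\end{equation}
in which $W$ is smooth, even and $\ell$-periodic, $W(0)=0$, and $W'''<0$ on $(0,\ell/2)$. The force $f$ vanishes outside $[0,\tau]$. On $[0,\tau]$ it is continuous, nonnegative, and not identically zero near either endpoint; its integral is $\omega$. The force is \emph{unimodal} if, for some $t_*$, it is nondecreasing on $[0,t_*]$ and nonincreasing on $[t_*,\tau]$.
\end{definition}

The first example is the pendulum, $W=k(1-\cos2\pi u)$, which is the accelerator of \cite{MM11}. In general, put $b=\sqrt{2W}$ on $[0,\ell]$. This function is smooth and symmetric about $\ell/2$, with $b'(0)=\lambda\equiv\sqrt{W''(0)}$ and $b''<0$ on $(0,\ell)$; see App.~\ref{app:W}. The coherent structure of both the past and the future is the resonance
\[
 R=\{(u,p): 0<u<\ell,\ |p|<b(u)\}.
\]
An orbit is \emph{trapped} if it is in $R$ at times $0$ and $\tau$, and \emph{heteroclinic} if it is on $\partial R$ at both times, with $u$ taken modulo $\ell$. As in \cite{MM11}, $A_{ii}$ is the trapped area and $A_{io}=\mathrm{Area}(R)-A_{ii}$ is the lost area.

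In \S\ref{sec:flux} we first extend the formula of \cite{MM11} for general planar Hamiltonians. We then prove the main result, Theorem~\ref{thm:main}: the depth of the action functional bounds $A_{ii}$ for every transitory well, and equals it for every unimodal force. This gives the sharp loss rate for slow transitions and an asymptotically optimal protocol. The two models of \cite{MM11} are treated in \S\ref{sec:examples}.

\section{Transitory Flux: A Variational Principle}\label{sec:flux}

\subsection{Flux by Excursions}

In this subsection $H(u,p,t)$ is any transitory Hamiltonian on the plane with a complete flow. On $[0,\tau]$ we assume that $H$ and its spatial gradient are continuous, and that the gradient is locally Lipschitz in $(u,p)$, uniformly in $t$. Let $\nu=p\,du$ and $L=p\dot u-H$.

The past structure $R_P$ is bounded by a piecewise smooth Jordan curve, oriented clockwise. The future structure $R_F$ is the image of a closed disk or half-plane under a bi-Lipschitz homeomorphism of the plane. Conjugating the nearest-point projection gives a Lipschitz retraction $\Theta$ onto $R_F$ that sends the exterior into $\partial R_F$.

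Suppose that $T(\partial R_P)$ meets $R_F$. An \emph{excursion} is a component $\cU_j$ of $\{z\in\partial R_P:T(z)\notin R_F\}$. Let $h_j^-$ and $h_j^+$ be the orbits of its first and last endpoints, and let $\cS_j$ be the path $\Theta(T(\cU_j))$ in $\partial R_F$. Define
\[
 \Delta A_j=\int_{\cU_j}\nu+\int_0^\tau\big[L(h_j^+(t),t)-L(h_j^-(t),t)\big]dt-\int_{\cS_j}\nu .
\]
When $\cU_j$ and $\cS_j$ lie in an unstable and a stable manifold, the action lemmas of \cite{MM11} identify $\Delta A_j$ with the action difference $\int_{-\infty}^{\infty}[L(h_j^+,t)-L(h_j^-,t)]dt$.

\begin{lemma}\label{lem:exc}
With no assumption on the number or type of the intersections,
$\mathrm{Area}(T(R_P)\setminus R_F)=\sum_j\Delta A_j$, and the series converges absolutely.
\end{lemma}

\begin{proof}
Almost everywhere, the Jacobian of $\Theta\circ T$ is one on $T^{-1}(R_F)$ and zero elsewhere. Green's formula holds for Lipschitz maps, by mollification, so the area is
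\[
 \oint_{\partial R_P}\big(T^*\nu-(\Theta\circ T)^*\nu\big).
\]
Off the excursions the two image curves coincide, so their derivatives agree almost everywhere there. The integrand is bounded, and hence the integral is an absolutely convergent sum over the $\cU_j$. Each term equals $\Delta A_j$ by the first variation formula $T^*\nu-\nu=d\int_0^\tau L\,dt$.
\end{proof}

\subsection{Flux by the Depth of the Action}

We now return to \eqref{eq:ode}. The signed distances $d=b(u)+p$ and $e=b(u)-p$ to the lower and upper separatrices obey
\begin{equation}\label{eq:de}
 \dot d=b'(u)\,d-f,\qquad \dot e=-b'(u)\,e+f ,
\end{equation}
since $W'=bb'$. These equations hold for almost every $t$, whether $b$ and $W=b^2/2$ are continued periodically or by zero outside $[0,\ell]$.

If $e(0)\ge0$ and $d(\tau)\ge0$, then \eqref{eq:de} gives $e>0$ on $(0,\tau]$ and $d>0$ on $[0,\tau)$. Thus $b(u)=(d+e)/2$ never vanishes, and the orbit stays in $0<u<\ell$. It follows that an orbit is trapped exactly when $e(0),d(\tau)>0$, and heteroclinic exactly when $e(0)=d(\tau)=0$. Neither class depends on the continuation, so from now on we set $b=W=0$ outside $[0,\ell]$.

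Let $B(u)=\int_0^ub$. The action of a path $u\in H^1[0,\tau]$ is
\begin{equation}\label{eq:action}
 \cA(u)=B(u(0))+B(u(\tau))+\int_0^\tau\big[\tfrac12\dot u^2+W(u)-fu\big]dt ,
\end{equation}
where the boundary terms account for the autonomous past and future. For any solution $\gamma$ of \eqref{eq:ode},
\begin{equation}\label{eq:var}
 \cA'(\gamma)y=e(0)\,y(0)+d(\tau)\,y(\tau).
\end{equation}
The critical points of $\cA$ are therefore the heteroclinic orbits.

An \emph{escape route} from $u$ is a continuous curve $(u_r)_{r\ge0}$ in $H^1$ that starts at $u$ and along which $\cA\to-\infty$. Define the escape level and the \emph{depth} by
\begin{equation}\label{eq:depth}
 \Lambda(u)=\inf_{\text{routes from }u}\ \sup_r\cA(u_r),\qquad
 D=\sup_{u\in H^1}\big[\Lambda(u)-\cA(u)\big].
\end{equation}
This definition involves no orbit of the system. Call a heteroclinic orbit \emph{stable} if its second variation,
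\[
 b'(u(0))y(0)^2+b'(u(\tau))y(\tau)^2+\int_0^\tau\big[\dot y^2+W''(u)y^2\big]dt,
\]
is nonnegative, and \emph{unstable} otherwise.

\begin{theorem}\label{thm:main}
Consider a transitory well.
\begin{itemize}
\item[(a)] $A_{ii}\le D$. If there are heteroclinic orbits, then exactly one of them, $u_1$, is stable, and every other one, $v$, satisfies $A_{ii}\le\cA(v)-\cA(u_1)$.
\item[(b)] If $f$ is unimodal, then there are at most two heteroclinic orbits, and
\[
 A_{ii}=D .
\]
This number is $\cA(u_2)-\cA(u_1)>0$ if there is a second orbit $u_2$, and is zero otherwise.
\end{itemize}
\end{theorem}

The proof occupies the next two subsections. For $x\in[0,\ell]$, let $u(t;x)$ be the solution starting at $(x,b(x))$, and let $\delta(x)$ be its value of $d(\tau)$. The zeros of $\delta$ are the heteroclinic orbits. By \eqref{eq:de} the closed lower separatrix is mapped into $\{d<0\}$; in particular $\delta(0),\delta(\ell)<0$. Lemma~\ref{lem:exc}, with $R_P=R$, $R_F=\{d\le0\}$ and the vertical retraction, gives
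\begin{equation}\label{eq:sum}
 A_{ii}=\sum_j\big[\cA(u(\cdot;x_j^+))-\cA(u(\cdot;x_j^-))\big],
\end{equation}
where the $(x_j^-,x_j^+)$ are the components of $\{\delta>0\}$.

\subsection{Flux by Crossing Numbers}

Along a heteroclinic orbit $u=u(\cdot;x)$, the variation $w=\partial_xu$ solves $\ddot w=W''(u)w$, with $w(0)=1$ and $\dot w(0)=b'(x)$. The polar angle $\theta$ of $(w,\dot w)$ solves
\begin{equation}\label{eq:prufer}
 \dot\theta=\Phi(\theta,t)\equiv W''(u)\cos^2\theta-\sin^2\theta .
\end{equation}
Put $\beta(t)=\arctan b'(u(t))$, so that $\theta(0)=\beta(0)$. Let $\phi$ be the solution of \eqref{eq:prufer} with $\phi(\tau)=-\beta(\tau)$. Then
\begin{equation}\label{eq:sign}
 \delta'(x)=\dot w(\tau)+b'(u(\tau))w(\tau)\quad\text{has the sign of}\quad\sin(\theta(\tau)-\phi(\tau)).
\end{equation}
By Sturm--Liouville theory, the orbit is stable exactly when $\theta(\tau)\ge\phi(\tau)$. Otherwise the second variation is negative on a strictly positive function.

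The first step is to confine stable orbits to the region where $W'$ is concave. Uniqueness then follows from a convexity argument of Ambrosetti--Prodi type \cite{AP72}.

\begin{lemma}\label{lem:stable}
A stable orbit satisfies $u\le\ell/2$, and there is at most one.
\end{lemma}

\begin{proof}
Using $W''=b'^2+bb''$, we find
\[
 \dot\beta-\Phi(\beta,t)=-b''e\cos^2\beta\ge0,\qquad
 -\dot\beta-\Phi(-\beta,t)=-b''d\cos^2\beta\ge0 .
\]
Comparison forward from $0$ gives $\theta\le\beta$, and comparison backward from $\tau$ gives $\phi\ge-\beta$. For a stable orbit $\theta\ge\phi$ at all times, so $-\beta\le\phi\le\theta\le\beta$. Hence $b'(u)\ge0$, that is, $u\le\ell/2$. Also $w>0$ and $\delta'(x)\ge0$.

Suppose that $v$ is a second stable orbit, and put $y=v-u$ and $\Omega=\dot yw-y\dot w$. Since $y(0)\ne0$, strict concavity of $b$ gives $\Omega(0)<0$. Concavity of $W'$ on $[0,\ell/2]$ gives $\dot\Omega\le0$. Concavity of $b$ at the other endpoint gives $\Omega(\tau)\ge-y(\tau)\delta'(x)$. Therefore $v(\tau)>u(\tau)$. Exchanging $u$ and $v$ gives a contradiction.
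\end{proof}

A path $u$ is a \emph{supersolution} if $\cA'(u)y\ge0$ for all $y\ge0$, and a \emph{subsolution} if $\cA'(u)y\le0$ for all $y\ge0$. Negative constants are subsolutions. By \eqref{eq:var}, trapped orbits are supersolutions.

\begin{lemma}\label{lem:order}
If $u_-\le u_+$ are a subsolution and a supersolution, and $u_-\ne u_+$, then the stable orbit $u_1$ exists and $u_-\le u_1\le u_+$. If some supersolution is not a critical point, then $u_1$ exists and $\Lambda(u_1)>\cA(u_1)$.
\end{lemma}

\begin{proof}
By the direct method, $\cA$ has a minimizer $u$ on the order interval $[u_-,u_+]$. Appendix~\ref{app:var} gives an inner product for which $\Pi=\mathrm{id}-\nabla\cA$ is strongly order preserving and maps this interval to itself. The segment from $u$ to $\Pi(u)$ is therefore admissible, which forces $\nabla\cA(u)=0$.

Strong monotonicity shows that $u<u_+$ everywhere unless $u=u_+$, and likewise for $u_-$. So $u$ can be moved in at least one of the directions $\pm y$, for any $y>0$. It cannot be unstable, and thus $u=u_1$.

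For the last claim, let $u_+$ be noncritical and let $u_-$ be a negative constant below it. Then $u_-<u_1<u_+$, and $u_1$ is the only minimizer. The paths in $[u_-,u_+]$ that touch $u_-$ or $u_+$ form a weakly closed set, on which $\cA$ attains a minimum greater than $\cA(u_1)$. Every escape route from $u_1$ meets this set.
\end{proof}

Next we write an action difference as an average crossing number. This is a heteroclinic version of the known relation between action and average winding number \cite{Bechara20}. For a solution $\gamma$ of \eqref{eq:ode}, let $N(u,\gamma)$ count the sign changes in the list
\begin{equation}\label{eq:list}
 e_\gamma(0),\qquad \gamma(t)-u(t)\ \ (0\le t\le\tau),\qquad d_\gamma(\tau).
\end{equation}
We label $\gamma$ by $(U,\eta)=(\gamma(\tau),d_\gamma(\tau))$; these coordinates preserve area.

\begin{lemma}\label{lem:crofton}
For any two heteroclinic orbits $u$ and $v$,
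\[
 \cA(v)-\cA(u)=\frac12\iint\big[N(v,\gamma)-N(u,\gamma)\big]\,d\eta\,dU .
\]
\end{lemma}

\begin{proof}
We may assume $u(0)<v(0)$, and we let $x$ run between these values. The function $\xi(x)=u(\tau;x)$ is Lipschitz, and \eqref{eq:var} gives $\frac{d}{dx}\cA(u(\cdot;x))=\delta(x)\xi'(x)$. Almost every $U$ has finitely many preimages under $\xi$, each with $\xi'\ne0$. By the area formula,
\begin{equation}\label{eq:area}
 \cA(v)-\cA(u)=\int\sum_{\xi(x)=U}\delta(x)\,\mathrm{sign}\,\xi'(x)\,dU .
\end{equation}

Fix $\gamma$ outside a null set and follow $N(u(\cdot;x),\gamma)$. The zeros of $y=\gamma-u(\cdot;x)$ are simple, so $N$ can change only when $y(0)$ or $y(\tau)$ vanishes. If $y(0)=0$, then $\dot y(0)=-e_\gamma(0)$. For all nearby $x$ there is then exactly one sign change at the start of the list, and $N$ does not jump.

If $y(\tau)=0$, then $\dot y(\tau)=\eta-\delta(x)$. For nearby $x$ the list ends with the signs of
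\[
 \delta-\eta,\qquad U-\xi,\qquad \eta .
\]
As $\xi$ increases through $U$, the count rises by two if $0<\eta<\delta$, falls by two if $\delta<\eta<0$, and is otherwise unchanged. The integral of this jump over $\eta$ is $2\delta(x)$, so the claim follows from \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every heteroclinic orbit $v$ is a supersolution. By Lemmas~\ref{lem:stable} and~\ref{lem:order}, $u_1$ exists, is unique, and satisfies $u_1\le v$. Suppose that $v\ne u_1$.

The list \eqref{eq:list} for $u_1$ cannot contain the pattern $(+,-,+)$. If it did, consider the path equal to $\gamma$ on a maximal negative interval with positive entries on both sides, and equal to $u_1$ elsewhere. Its slope jumps downward at interior junctions, and its boundary terms in \eqref{eq:var} are nonnegative. It is thus a supersolution lying somewhere below $u_1$, contrary to Lemma~\ref{lem:order}.

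We now compare the two counts according to the signs of $e_\gamma(0)$ and $d_\gamma(\tau)$.
\begin{itemize}
\item If the signs differ, then $N(u_1,\gamma)=1$ and $N(v,\gamma)$ is odd.
\item If both are negative, both counts are even and $N(u_1,\gamma)\le2$. If $N(v,\gamma)=0$, then $\gamma$ is a subsolution below $v$. Lemma~\ref{lem:order} gives $\gamma\le u_1$, so $N(u_1,\gamma)=0$ too.
\item If both are positive, $\gamma$ is trapped and $N(u_1,\gamma)=0$. If $N(v,\gamma)$ were zero, Lemma~\ref{lem:order} applied to $v\le\gamma$ would give $v\le u_1$, which is false. So $N(v,\gamma)\ge2$.
\end{itemize}
Thus $N(v,\gamma)-N(u_1,\gamma)$ is nonnegative almost everywhere, and at least two on the trapped set. Lemma~\ref{lem:crofton} gives $A_{ii}\le\cA(v)-\cA(u_1)$.

Finally, suppose $A_{ii}>0$. A trapped orbit is a noncritical supersolution, so $\Lambda(u_1)>\cA(u_1)$. By the mountain-pass argument in App.~\ref{app:var}, $\Lambda(u_1)$ is the action of some heteroclinic orbit. Hence
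\begin{equation}\label{eq:barrier}
 A_{ii}\le\Lambda(u_1)-\cA(u_1)\le D .
\end{equation}
Since $D\ge0$, the case $A_{ii}=0$ is immediate.
\end{proof}

\subsection{Flux for Unimodal Forces}

To count the unstable orbits we compare the unstable manifold with the separatrices of \emph{all} constant forces at once. Let $a_*\in(0,\ell/2)$ be the zero of $W''$. For $0\le a<a_*$, the constant force $c=W'(a)$ has a saddle at $(a,0)$. Its homoclinic loop, the boundary of the ``moving bucket'' of accelerator theory \cite{ES04}, is the zero set in $a\le u<\ell$ of
\[
 G(u,p,a)=\tfrac12p^2-W(u)+W(a)+W'(a)(u-a).
\]
For $a=0$ the loop degenerates to $\partial R$.

These loops fill $R$. Indeed, let $(u,p)\in\overline R$ with $0<u<\ell$. Then $G\le0$ at $a=0$, $G\ge0$ at $a=\min(u,a_*)$, and $\partial_aG=W''(a)(u-a)>0$ in between. So $G=0$ defines a continuous label $a(u,p)$. Off the set of corners $\Sigma=\{p=0,\ u\le a_*\}$, the label is smooth and $a<\min(u,a_*)$. There, with $c=W'(a)$,
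\begin{equation}\label{eq:Q}
 |p|\le\lambda(u-a),\qquad Q\equiv p^2-(u-a)\big(W'(u)-c\big)>0 ,
\end{equation}
as shown in App.~\ref{app:W}. The second inequality says that $u-a$ is a log-concave function of time along each loop. Its use here was suggested by Ibragimov's theorem that convolution with a log-concave kernel preserves unimodality \cite{Ibragimov56}.

\begin{lemma}\label{lem:unstable}
If $f$ is unimodal, then $\delta'(x)<0$ at every unstable heteroclinic orbit.
\end{lemma}

\begin{proof}
Evaluate $a$ and $c$ along the orbit. Then $c(0)=c(\tau)=0$. Off $\Sigma$, differentiating $G=0$ gives
\begin{equation}\label{eq:c}
 \dot c=(f-c)\,z,\qquad z\equiv\frac{p}{u-a},\qquad |z|\le\lambda .
\end{equation}

We first show that $p$ has only one zero. Let $t_1>0$ be the first time at which the orbit meets $\Sigma$, with $t_1=\infty$ if there is none. For $0<t\le t_*$ with $t<t_1$, solving \eqref{eq:c} gives
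\begin{equation}\label{eq:gap}
 f(t)-c(t)=f(0)\exp\Big(-\!\int_0^tz\Big)+\int_0^t\exp\Big(-\!\int_r^tz\Big)df(r)\ \ge\ \exp(-\lambda\tau)f(t)>0 .
\end{equation}
At a zero of $p$ in this range, \eqref{eq:Q} gives $W'(u)<c<f$, so $\dot p<0$.

If $t_1\le t_*$, then \eqref{eq:gap} extends to $t_1$ by continuity, and $\dot p(t_1)=c-f<0$. Afterwards $u$ decreases within $(0,a_*]$, where $W'$ is increasing, while $f$ does not decrease. So $\dot p<0$ on $[t_1,t_*]$. In all cases $\dot p<0$ at every zero of $p$ in $[0,t_*]$. Reversing time gives the same conclusion on $[t_*,\tau]$. Since $p(0)>0>p(\tau)$, there is exactly one zero, at the maximum of $u$.

If this maximum were at most $a_*$, every term of the second variation would be nonnegative. An unstable orbit therefore avoids $\Sigma$. By \eqref{eq:gap} and its time reversal, $f>c$ on all of $(0,\tau)$.

Let $\chi(t)$ be the polar angle of the tangent $\mathbf t=(p,W'(u)-c)$ to the loop through the current point. This vector is nonzero by \eqref{eq:Q}, and we may take $\chi(0)=\theta(0)$. From \eqref{eq:ode} and \eqref{eq:c},
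\[
 \dot{\mathbf t}=\begin{pmatrix}0&1\\W''(u)&0\end{pmatrix}\mathbf t-(f-c)\begin{pmatrix}1\\z\end{pmatrix},
 \qquad\text{so}\qquad
 \dot\chi=\Phi(\chi,t)-\frac{(f-c)\,Q}{(u-a)|\mathbf t|^2}.
\]
Thus $\dot\chi<\Phi(\chi,t)$ on $(0,\tau)$, and comparison gives $\chi(\tau)<\theta(\tau)$.

The vector $\mathbf t$ is vertical only once, when it points downward, and it ends as $-b\,(1,-b')$. Hence $\chi(\tau)=\phi(\tau)-\pi$. For an unstable orbit we conclude that $-\pi<\theta(\tau)-\phi(\tau)<0$, and \eqref{eq:sign} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemmas~\ref{lem:stable} and~\ref{lem:unstable}, only the stable orbit can have $\delta'\ge0$. Since $\delta(0)<0$, it corresponds to the first zero $x_1$ of $\delta$, if there is a zero at all. Between two zeros with $\delta'<0$ there is one with $\delta'\ge0$. So there is at most one further zero $x_2$.

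If $x_2$ exists, then $\{\delta>0\}=(x_1,x_2)$, and \eqref{eq:sum} gives $A_{ii}=\cA(u_2)-\cA(u_1)$. This is positive, since the points of $R$ near that arc of the separatrix are trapped. Otherwise $\delta\le0$ and $A_{ii}=0$.

By App.~\ref{app:var}, $D$ is zero or a difference of two critical values. In both cases, then, $D\le A_{ii}$. Part (a) gives the reverse inequality.
\end{proof}

\subsection{Flux for Slow Transitions}

By \eqref{eq:barrier}, any escape route gives a rigorous bound on the flux. A single explicit family of routes suffices to compare all monotone transitions.

\begin{corollary}\label{cor:slow}
Fix $W$ and $\omega$, and let $\tau\to\infty$. Uniformly over all forces allowed by Definition~\ref{def:well},
\begin{equation}\label{eq:limit}
 A_{io}\ge(1-o(1))\,\frac{\ell\omega}{\lambda}\,\frac{\log\tau}{\tau}.
\end{equation}
If $f(t)=(\omega/\tau)\sigma(t/\tau)$ for a fixed unimodal profile $\sigma$ with $\int_0^1\sigma=1$, then
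\begin{equation}\label{eq:law}
 A_{io}\sim(\max\sigma)\,\frac{\ell\omega}{\lambda}\,\frac{\log\tau}{\tau}.
\end{equation}
In particular, constant acceleration is asymptotically optimal among all monotone transitions.
\end{corollary}

\begin{proof}
For the lower bounds we may assume $A_{ii}>0$. Let $K:\mathbb R\to(0,\ell)$ solve $K'=b(K)$ with $K(0)=\ell/2$. For $t_0\in[0,\tau]$ put $K_r(t)=K(r-|t-t_0|)$. The paths $\max(u_1,K_r)$ lead from $u_1$ to the constant $\ell$ as $r$ increases. Continuing through larger constants, along which $\cA$ decreases, gives an escape route.

Let $0\le g\le f$, and let $\cA_g$ be \eqref{eq:action} with $g$ in place of $f$. With $m_r=\min(u_1,K_r)$,
\[
 \cA(\max(u_1,K_r))-\cA(u_1)=\cA(K_r)-\cA(m_r)\le\cA_g(K_r)-\cA_g(m_r).
\]
The inequality $\frac12\dot u^2+W\ge b|\dot u|$ gives $\cA_0(u)\ge2B(\max u)$, with equality for $K_r$. Moreover $0\le m_r\le\ell/2$, and on this range $2B(u)\ge b_0u^2$ with $b_0=2b(\ell/2)/\ell$. So $\cA_g(m_r)\ge-(\int g)^2/(4b_0)$, and \eqref{eq:barrier} yields
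\begin{equation}\label{eq:test}
 A_{io}\ge\inf_r\Big\{2\int_{K(r)}^\ell b\,du+\int_0^\tau gK_r\,dt\Big\}-\frac1{4b_0}\Big(\int_0^\tau g\,dt\Big)^2 .
\end{equation}

Fix $\zeta\in(0,1)$ and let $r_0=\zeta\log\tau/(2\lambda)$. Since $b(u)\le\lambda(\ell-u)$, we have $\ell-K(r_0)\ge\frac\ell2\tau^{-\zeta/2}$. For $r\le r_0$ the first integral in \eqref{eq:test} is therefore at least a constant times $\tau^{-\zeta}$, which dominates $\tau^{-1}\log\tau$.

For $r\ge r_0$ we use the second integral. There is an interval $I\subset[0,\tau]$ of length at most $2\zeta r_0$ on which $f$ has mass at least $(1-o(1))\,2\zeta r_0M\omega/\tau$. In general this holds with $M=1$, by the pigeonhole principle. For a fixed profile it holds with $M=\max\sigma$, by continuity. Let $t_0$ be the midpoint of $I$, and let $g$ be the multiple of $f\mathbf 1_I$ with exactly this mass. On $I$ we have $K_r\ge K((1-\zeta)r_0)=\ell-o(1)$. The last term in \eqref{eq:test} is $O(\tau^{-2}\log^2\tau)$, so
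\[
 A_{io}\ge(1-o(1))\,\zeta^2M\frac{\ell\omega}{\lambda}\frac{\log\tau}{\tau}.
\]
Letting $\zeta\to1$ proves both lower bounds.

For the upper bound, let $f$ be unimodal with $f_*=f(t_*)<W'(a_*)$. Now define $a(t)\in[0,a_*)$ by $W'(a(t))=f(t)$. Along any orbit, $G(u,p,a(t))$ has differential $(u-a)\,df$. An orbit with $G<0$ and $a<u<\ell$ can reach neither $u=a$ nor $u=\ell$ while $G$ stays negative. If these inequalities hold at $t_*$, they consequently persist in both time directions, and the orbit is trapped.

Since $W(a)\le f_*a$ at $t_*$, the trapped set at that time contains $\{a<u<\ell,\ p^2<b^2-2f_*u\}$, where $a=O(f_*)$. Discarding the parts of $R$ within distance $C\sqrt{f_*}$ of $u=0$ and $u=\ell$ costs area $O(f_*)$. On the rest, for large fixed $C$,
\[
 b-\sqrt{b^2-2f_*u}=f_*u/b+O(f_*^2/b^3).
\]
Integrating over both halves of $R$ gives $A_{io}\le(\ell/\lambda)f_*\log(1/f_*)+O(f_*)$, which completes \eqref{eq:law}.
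\end{proof}

\section{Examples}\label{sec:examples}

Both models of \cite{MM11} use a transition function $s(t)$ that rises from $0$ to $1$ on $[0,\tau]$. The computations there use the cubic $s=3(t/\tau)^2-2(t/\tau)^3$.

\subsection{Resonant Accelerator}

This model has Hamiltonian $\frac12p^2-s(t)p-k\cos2\pi q$. The area-preserving change $(q,p)\mapsto(q+\frac12,p-s)$ turns it into \eqref{eq:ode}, with
\[
 W=k(1-\cos2\pi u),\quad f=\dot s,\quad \ell=\omega=1,\quad b=2\sqrt k\sin\pi u,\quad\lambda=2\pi\sqrt k .
\]
All of the polynomial transition functions of \cite{MM11} give unimodal forces. The bifurcation diagram computed there turns out to have the same form for every unimodal force.

\begin{corollary}
For each $\tau>0$ and each unimodal $f$ there is a $k_{crit}>0$ such that the accelerator has no heteroclinic orbit for $k<k_{crit}$, one for $k=k_{crit}$, and exactly two for $k>k_{crit}$. For the cubic transition and fixed $k$, the accelerated fraction $R_{acc}=A_{ii}/\mathrm{Area}(R)$ obeys
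\[
 1-R_{acc}\sim\frac{3\log\tau}{32\,k\,\tau}\qquad(\tau\to\infty).
\]
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}(b), there are zero, one or two orbits according as $\max\delta$ is negative, zero or positive. This maximum is continuous in $k$.

Integrating \eqref{eq:ode} along a heteroclinic orbit gives $1\le4\sqrt k+2\pi k\tau$, so there is none for small $k$. If $2\pi k>\max f$, the trapped set in the proof of Corollary~\ref{cor:slow} is nonempty, so there are two. If an orbit exists for some $k$, then $u_1\le\frac12$ is a noncritical supersolution for every larger $k$. Lemma~\ref{lem:order} and App.~\ref{app:var} then give two orbits for every larger $k$. This proves the first claim.

The second is \eqref{eq:law} with $\max\sigma=\frac32$ and $\mathrm{Area}(R)=8\sqrt k/\pi$.
\end{proof}

\subsection{Rotating Double Gyre}

Outside the class of wells the number of heteroclinic orbits need not be bounded, even for the cubic transition. Consider $\dot x=-\psi_y$, $\dot y=\psi_x$ on the unit square, with
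\[
 \psi=(1-s)\sin2\pi x\sin\pi y+s\sin\pi x\sin2\pi y .
\]
The past gyres are separated by $\cU=\{x=\frac12\}$ and the future gyres by $\cS=\{y=\frac12\}$. The heteroclinic orbits correspond to the points of $T(\cU)\cap\cS$. Lemma~\ref{lem:exc} gives the flux whatever the structure of this set.

\begin{theorem}\label{thm:gyre}
For the cubic transition there is a $c_0>0$ such that $T(\cU)\cap\cS$ has at least $c_0\tau/\log\tau$ points for all large $\tau$.
\end{theorem}

\begin{proof}
Below, $c$ and $C$ denote positive constants independent of $\tau$. Put $X=\cos\pi x$, $Y=\cos\pi y$, $\rho=\sin\pi x\sin\pi y$ and $Z=(1-s)X+sY$. Then $\psi=2\rho Z$, $\partial_s\psi=2\rho(Y-X)$, and
\begin{equation}\label{eq:XY}
\begin{split}
 \dot X&=2\pi^2(1-X^2)\big[(1-s)XY+s(2Y^2-1)\big],\\
 \dot Y&=-2\pi^2(1-Y^2)\big[(1-s)(2X^2-1)+sXY\big].
\end{split}
\end{equation}

\emph{Crossings of the diagonal.} The system has the reversor $(x,y,t)\mapsto(y,x,\tau-t)$ \cite{MM11}. So an orbit from $\cU$ that is on the diagonal $x=y$ at time $\tau/2$ is heteroclinic.

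On the diagonal, $\dot y-\dot x=2\pi(3X^2-1)\sin\pi x$ for every $s$. In the open square this vanishes only at two points, where $|\psi|=4/(3\sqrt3)$. With $m=(|X|+|Y|)/2$ we have
\[
 |\partial_s\psi|\le4m(1-m^2)\le8/(3\sqrt3),
\]
and $|\partial_s\psi|\le1$ on $\cU$. Orbits from $\cU$ start with $\psi=0$ and obey $\dot\psi=\dot s\,\partial_s\psi$. Hence $|\psi|<4/(3\sqrt3)$ on $[0,\tau/2]$, and all their crossings of the diagonal in this interval are transverse.

Let $n(y_0)$ count the crossings in $(0,\tau/2)$ of the orbit from $(\frac12,y_0)$. It is zero for $y_0$ near $1$, because the open top edge is invariant. For $\frac12<y_0<1$ it can change only when the orbit is on the diagonal at $\tau/2$, and then by at most one. It is also lower semicontinuous at $y_0=\frac12$. There are therefore at least $n(\frac12)$ heteroclinic orbits. It remains to study the orbit of the center.

\emph{Distance from the boundary.} For $s\le\frac14$ put $r=s/(1-s)$, and define the smooth positive function
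\[
 \kappa(Y,s)=\frac1{\pi^2(1-s)^2\sqrt{1-r^2Y^2}}\int_0^1\frac{d\zeta}{\sqrt{1-r^2+r^2(1-Y^2)\zeta^2}} .
\]
Let $V_s$ be the frozen vector field. On its separatrix $Z=0$ we have $X=-rY$, $\rho^2=(1-Y^2)(1-r^2Y^2)$ and $\dot Y=2\pi^2(1-s)\rho^2$. The substitution $1-\eta^2=(1-Y^2)\zeta^2$ shows that, on this curve,
\[
 \rho\kappa=\frac1{\pi^2(1-s)^2}\int_{|Y|}^1\frac{\eta\,d\eta}{\sqrt{(1-\eta^2)(1-r^2\eta^2)}} ,
\]
and hence $V_s\cdot\nabla(\rho\kappa)=-\partial_s\psi$ there. By \eqref{eq:XY}, the quotient $[\partial_s\psi+V_s\cdot\nabla(\rho\kappa)]/\rho$ is smooth in $(X,Y,s)$. It vanishes where $Z=0$, so it is $O(|Z|)$. The corrected stream function $\tilde\psi=\psi+\dot s\rho\kappa$ thus satisfies
\[
 \frac{d\tilde\psi}{dt}\ge\rho\,(\kappa\ddot s-C\dot s^2)-C\dot s|\tilde\psi| .
\]
For $0<t\le\eps\tau$ with $\eps\le\frac14$, we have $\ddot s\ge3/\tau^2$ and $\dot s\le6\eps/\tau$. For small fixed $\eps$, the first term is then at least $c\rho/\tau^2$.

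The orbit of the center has $\tilde\psi(0)=0$. It has $\rho\ge c$ on $[0,1]$, since $\dot\rho/\rho$ is bounded. As $\int\dot s\,dt\le1$, Gronwall's inequality gives $\tilde\psi\ge c\tau^{-2}$ on $[1,\eps\tau]$. Since $\tilde\psi\le C\rho$,
\begin{equation}\label{eq:away}
 \sin\pi y\ge c\tau^{-2}\qquad(0\le t\le\eps\tau).
\end{equation}

\emph{Circulation.} On $[0,\eps\tau]$ both $s$ and $\psi$ are $O(\eps^2)$. For small $\eps$ the orbit therefore stays close to the separatrix graph of the past field. This graph consists of $\cU$ and the boundary of the square, and has six saddles and seven straight, directed edges.

At each saddle, \eqref{eq:XY} with $s=0$ gives $|\frac d{dt}\log\sin\pi y|=2\pi^2$. Choose small disks about the saddles, and then $\eps$, so that in each disk this derivative has one sign and modulus at least $\pi^2$. By \eqref{eq:away}, each visit to a disk lasts at most $C\log\tau$.

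The past field crosses the boundary circles transversally along the edges. For small $\eps$ the orbit can thus leave a disk only near an outgoing edge, and it follows that edge to the next disk in bounded time. Deleting $\cU$ from the graph leaves no directed cycle. So the orbit runs down $\cU$, crossing the diagonal, at least once in every subinterval of $[0,\eps\tau]$ of length $C\log\tau$. Hence $n(\frac12)\ge c_0\tau/\log\tau$.
\end{proof}

\section{Conclusions}

The planar action-flux formula holds without transversality, finiteness or a decomposition into lobes. For transitory wells it can be replaced by a variational principle. The stable orbit together with any one other heteroclinic orbit bounds the trapped area, as does any escape route from the stable orbit. For unimodal forces the minimax bound is exact. Because these statements hold for whole classes of transitions, they determine the bifurcation diagram of the accelerator, its loss rate, and an asymptotically optimal monotone protocol.

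The minimax principle is proved only for the systems of Definition~\ref{def:well}. It relies on the ordering of scalar paths, and we have no analog in the higher-dimensional setting of \cite{MM12}. For forces that are not unimodal we claim only the inequality. For the double gyre, an upper bound on the number of heteroclinic orbits remains open.

\appendix

\section{Properties of the Potential}\label{app:W}

By symmetry, $W'$ vanishes at $0$ and $\ell/2$, and it is strictly concave between them. So $W'>0$ on $(0,\ell/2)$, $W''$ has a single zero $a_*$ there, and $\max W''=W''(0)>0$. Since $W$ has nondegenerate zeros at $0$ and $\ell$, the function $b$ is smooth on $[0,\ell]$. The expression $b^3b''=2WW''-W'^2$ vanishes at $0$ and has derivative $2WW'''<0$ on $(0,\ell/2)$. With symmetry, this gives $b''<0$ on $(0,\ell)$.

The first inequality in \eqref{eq:Q} follows from $G=0$ and Taylor's theorem. For the second, eliminate $p^2$ and integrate by parts twice:
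\[
 Q=2\big[W(u)-W(a)\big]-(u-a)\big[W'(u)+W'(a)\big]=-\int_a^u(x-a)(u-x)W'''(x)\,dx .
\]
We have $a+u<\ell$. This is clear if $a=0$, and otherwise it follows from $W(u)>W(a)$. Each $x\in(\ell/2,u)$ thus has a mirror point $\ell-x\in(a,\ell/2)$ at which the weight $(x-a)(u-x)$ is larger. Since $W'''(\ell-x)=-W'''(x)<0$, we obtain $Q>0$.

\section{Properties of the Action}\label{app:var}

The functions $b$ and $W'$, extended by zero, are bounded and Lipschitz. So $\cA$ has a globally Lipschitz gradient. We use the standard device of choosing a metric adapted to the order; see, for example, \cite{Hofer82}. Take $\mu$ larger than both Lipschitz constants, and set
\[
 \langle u,y\rangle=\int_0^\tau(\dot u\dot y+\mu uy)\,dt+\mu u(0)y(0)+\mu u(\tau)y(\tau).
\]
Then $\Pi=\mathrm{id}-\nabla\cA$ is the compact map given by
\[
 \langle\Pi(u),y\rangle=\int_0^\tau\big(\mu u-W'(u)+f\big)y\,dt+\sum_{t=0,\tau}\big(\mu u(t)-b(u(t))\big)y(t).
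\]
The Green's function of this inner product is strictly positive on $[0,\tau]^2$. Hence $u\le v$ and $u\ne v$ imply $\Pi(u)<\Pi(v)$ everywhere. Likewise $\Pi(u_+)\le u_+$ for supersolutions, and $\Pi(u_-)\ge u_-$ for subsolutions.

Any sequence with $\cA'(u_n)\to0$ has a convergent subsequence. Indeed, testing with $u_n-u_n(0)$ bounds $\dot u_n$ in $L^2$. If $|u_n(0)|\to\infty$, then $u_n$ eventually avoids $[0,\ell]$, and $\cA'(u_n)1=-\omega$, a contradiction. So the sequence is bounded, and compactness of $\Pi$ gives the claim.

The deformation lemma of mountain-pass theory \cite{AR73} therefore applies. It states that if $c$ is not a critical value, then for small $\eps$ some continuous map of $H^1$ sends $\{\cA\le c+\eps\}$ into $\{\cA\le c-\eps\}$ and fixes every point with $|\cA-c|\ge2\eps$. The level $\Lambda(u)$ is finite, because $u+r$ is an escape route. If $\Lambda(u)>\cA(u)$, then $\Lambda(u)$ is a critical value, since otherwise this map would push a nearly optimal route below $\Lambda(u)$.

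Finally, follow the negative gradient flow from any $u$. If $\cA\to-\infty$, then $\Lambda(u)=\cA(u)$. Otherwise the flow accumulates at a critical point $v$ with $\cA(v)\le\cA(u)$. Joining the flow line to $v$ by arbitrarily short segments gives $\Lambda(u)\le\max(\cA(u),\Lambda(v))$, and so
\[
 \Lambda(u)-\cA(u)\le\Lambda(v)-\cA(v).
\]
When there are finitely many critical points, $D$ is therefore zero or a difference of two critical values.

\end{document}
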